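\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fr}{\mathsf{f}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title{Volume bounds and collapse: sharp thresholds for the bounce in the two-vertex model of loop gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the bounce of the total area $A$ in the two-vertex model of loop gravity is also a bounce of the volume. A parametrization adapted to the conserved $\U(N)$ charges confines the shapes of the two polyhedra to a compact three-parameter family. It leads to a lower bound $V\geq CA^{3/2}$ for their exact volumes, and hence to a volume gap, along the whole evolution and without symmetry reduction. The bound holds for almost all initial data if and only if there are at least five links in the divergent regime, or at least seven in the oscillatory regime (six if the total area is conserved). With seven or more links the constant depends only on the charges, so the bound applies to any $\U(N)$-invariant Hamiltonian. As a second result, in the oscillatory regime with four links almost every small perturbation of a homogeneous solution is shown to pass through zero volume infinitely many times.
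\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a fixed graph, the classical phase space of loop quantum gravity (LQG) describes a collection of convex polyhedra, one at each node, whose adjoining faces have equal areas \cite{twisted,polyhedra}. The graph with two nodes and $N$ links is a standard testing ground for the dynamics of these twisted geometries \cite{RV,BDGL,return}. It carries an explicit Hamiltonian $H$ with two couplings $\lambda$ and $\gamma$, and it has a homogeneous sector whose evolution can be matched with that of loop quantum cosmology (LQC) \cite{Cendal,homothetic}.

For general configurations, the analytical evidence for a bounce concerns areas. Garay, Rodr\'iguez-Gonz\'alez and Vera \cite{bounds} proved that the total area satisfies $A(\tau)\geq A(0)/(1+16|\gamma|A(0)|\tau|)$, and pointed out the resemblance to the minimal volume of LQC. This was later sharpened in \cite{global} to a time-independent gap $A\geq A_{\rm gap}$, together with a closed equation for $A(\tau)$. The volume has been computed numerically \cite{Aranguren}, approximated through a geometric quadrupole \cite{Aranguren,Cendal}, and studied in reduced sectors \cite{Cendal,homothetic,anisotropic}. We know of no lower bound for it in the general case. The area gap does not provide one, since a polyhedron of given area can be arbitrarily thin.

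In this paper we follow the shapes of the polyhedra by means of a parametrization adapted to the conserved charges (section \ref{sec:param}), and we find that the existence of a volume gap depends on the number of links. For $(\lambda,\gamma)\neq(0,0)$ let
\begin{equation}
N_\star:=\begin{cases}
5 & \text{if } |\gamma|\geq|\lambda|,\\
6 & \text{if } \gamma=0,\\
7 & \text{if } 0<|\gamma|<|\lambda|.
\end{cases}\label{Nstar}
\end{equation}
\emph{If $N\geq N_\star$, then for almost all initial data there is a constant $C>0$ such that the volumes of both polyhedra satisfy}
\begin{equation}
V^\nu(\tau)\geq C A(\tau)^{3/2}\geq C A_{\rm gap}^{3/2}>0\label{main}
\end{equation}
\emph{during the whole evolution} (section \ref{sec:bounds}). \emph{If $4\leq N<N_\star$, there is a set of initial data of positive measure for which one of the volumes has infimum zero} (section \ref{sec:collapse}). As in \cite{bounds}, $H$ may take any value. For $0<|\lambda|<|\gamma|$ we also prove both statements within the non-static solutions of the constraint $H=0$.

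\section{Parametrization adapted to the conserved charges}\label{sec:param}

This section is kinematical. We first compare the volume with a simple function of the normals. We then describe all the configurations that share the same $\U(N)$ charges, and estimate the size of the exceptional sets that appear later.

\subsection{Spinors, polyhedra and volume}

The nodes $\nu=\alpha,\beta$ are joined by links $k,l=1,\ldots,N$, with $N\geq4$. Each end of a link carries a spinor $|z_k^\nu\rangle\in\mathbb C^2$, whose components have the brackets $\{z_k^{\nu a},\overline{z_k^{\nu b}}\}=-i\delta^{ab}$, $a,b=0,1$. It defines the normal $\vec X_k^\nu=\frac12\langle z_k^\nu|\vec\sigma|z_k^\nu\rangle$, whose third component we denote by $\zeta_k^\nu$, as in \cite{bounds}. The $\SU(2)$ invariants at a node are $E_{kl}=\langle z_k|z_l\rangle$ and $F_{kl}=z_k^0z_l^1-z_k^1z_l^0$.

We arrange the spinors in two $N\times2$ matrices, $Z_{ka}=z_k^{\alpha a}$ and $W_{ka}=\overline{z_k^{\beta a}}$. The conjugation only reflects the normals at $\beta$, and does not affect areas or volumes. The Hermitian matrix
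\begin{equation}
\cE:=ZZ^\dagger-WW^\dagger
\end{equation}
collects the generators of the $\U(N)$ symmetry of the model \cite{BDGL,return}, and we call it the charge. The homogeneous sector is $\cE=0$. The closure and matching constraints read
\begin{equation}
Z^\dagger Z=W^\dagger W=A\,\openone,\qquad \cE_{kk}=0,\label{constraints}
\end{equation}
where $A=\sum_kA_k$ and $A_k=|\vec X_k^\alpha|=|\vec X_k^\beta|$. Thus each polyhedron corresponds to a plane in $\mathbb C^N$, as in \cite{HK,FL}.

Let $\cP$ be the set of solutions of \eqref{constraints} with all $A_k>0$. It has dimension $7N-6$, and it is smooth wherever the normals of at least one node are not collinear, because the gauge group has finite stabilizer there. ``Almost all'' refers to the $(7N-6)$-dimensional measure on $\cP$. For gauge invariant sets this is equivalent to using the Liouville measure.

The group $\U(2)\times\U(2)$ acts freely on $\cP$ by $(Z,W)\to(Zh^\alpha,Wh^\beta)$. It preserves $\cE$ and $A$, and rotates each polyhedron rigidly. The subgroup $\SU(2)\times\SU(2)$ is gauge, while $W\to e^{i\theta}W$ shifts all the twist angles by the same amount.

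If the normals at a node span $\mathbb R^3$, Minkowski's theorem provides a convex polyhedron, with volume $V^\nu$. Otherwise we call the node degenerate and set $V^\nu=0$. No formula for $V^\nu$ is available for general $N$, but we can control it with the area of the smallest shadow (orthogonal projection on a plane),
\begin{equation}
B:=\min_{|\hat n|=1}\frac12\sum_k|\hat n\cdot\vec X_k|.
\end{equation}
This is a continuous function of the normals, and it vanishes exactly at degenerate nodes. It satisfies
\begin{equation}
\frac{1}{3\sqrt\pi}\,B\sqrt A\;\leq\; V\;\leq\;\frac{\sqrt\pi}{2}\,A\sqrt B.\label{VB}
\end{equation}

Both inequalities follow from classical convex geometry \cite{Schneider}. Let $D$ be the diameter of the polyhedron. The length of the chords parallel to a diameter is a concave function on the corresponding shadow, with maximum $D$, so $V\geq DB/3$. Every shadow has area at most $\pi D^2/4$ by the isodiametric inequality, and $A$ is four times the mean shadow by Cauchy's formula. Hence $A\leq\pi D^2$, which gives the lower bound.

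For the upper bound, let $\hat n$ be a minimizing direction and $\ell$ the length of the longest chord parallel to it, so that $V\leq\ell B$. The shadow along $\hat n$ has a diameter $d\geq2\sqrt{B/\pi}$. The shadow on the plane spanned by $\hat n$ and that diameter has area at least $\ell d/2$, and no shadow exceeds $A/2$. Therefore $\ell\leq A/d$, as needed.

\subsection{Normal form of the two polyhedra}\label{sec:normal}

Consider the $2\times2$ matrix $M:=W^\dagger Z$. By the singular value decomposition, a gauge transformation brings it to the form $\diag(m_0,m_1)$ with $|m_0|\leq|m_1|\leq A$. Denoting the columns by $Z_a$ and $W_a$, the pair $Z_0,W_0$ is then orthogonal to the pair $Z_1,W_1$. The charge splits as $\cE=\cE_0+\cE_1$, where $\cE_a=Z_aZ_a^\dagger-W_aW_a^\dagger$ has rank at most two, zero trace, and $\Tr\cE_a^2=2(A^2-|m_a|^2)$. The eigenvalues of $\cE$ are thus $\pm j_0$, $\pm j_1$ and possibly zero, with
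\begin{equation}
j_a:=\sqrt{A^2-|m_a|^2}.
\end{equation}
In particular $A\geq j_0$. This is the area gap of \cite{global}, and indeed $j_0=A_{\rm gap}$.

We say that the charge is regular if $j_0>j_1>0$. In that case it determines, up to phases, orthonormal eigenvectors $e_a,f_a\in\mathbb C^N$ with eigenvalues $j_a,-j_a$. Writing $Z_a=pe_a+qf_a$ and $W_a=p'e_a+q'f_a$, the definition of $\cE_a$ and the closure constraint give
\begin{gather*}
|p|^2-|p'|^2=j_a,\qquad p\bar q=p'\bar q',\\
|p|^2+|q|^2=|p'|^2+|q'|^2=A.
\end{gather*}
Hence $|p|^2=|q'|^2=(A+j_a)/2$ and $|q|^2=|p'|^2=(A-j_a)/2$, and $q/p$ and $q'/p'$ have a common phase $\psi_a$ (which is arbitrary if $A=j_a$).

Let us then define, for $|\epsilon|\leq1/j_0$ and $\psi=(\psi_0,\psi_1)$, the $N\times2$ matrix $x(\epsilon,\psi)$ with columns
\begin{equation}
x_a=\sqrt{\frac{1+\epsilon j_a}{2}}\,e_a+\sqrt{\frac{1-\epsilon j_a}{2}}\,e^{i\psi_a}f_a.\label{family}
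\end{equation}
It satisfies $x^\dagger x=\openone$, so its rows are the spinors of a possibly degenerate polyhedron of unit area. We have shown that every configuration with a given regular charge has the form
\begin{equation}
Z=\sqrt A\;x(A^{-1},\psi)\,h^\alpha,\quad W=\sqrt A\;x(-A^{-1},\psi)\,h^\beta,\label{normalform}
\end{equation}
with $A\geq j_0$ and $h^\alpha,h^\beta\in\U(2)$. This is the classical description of a pair of subspaces whose projectors have a prescribed difference \cite{Davis,Halmos}.

Conversely, \eqref{normalform} has charge $\cE$ and solves \eqref{constraints} for all values of its eleven parameters. Its face areas are
\begin{align}
4A_k=\sum_a\Big[&A\left(|e_{ak}|^2+|f_{ak}|^2\right)\nonumber\\
&+2\sqrt{A^2-j_a^2}\,\Re\big(e^{i\psi_a}\bar e_{ak}f_{ak}\big)\Big].
\end{align}
This vanishes only if $e_{ak}=f_{ak}=0$ for both $a$, so the whole family lies in $\cP$ if one of its members does.

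We will also need coordinates for initial data. If $A>j_0>j_1>0$, we can choose the gauge so that $m_0$ and $m_1$ have a common phase $\vartheta$, and absorb the remaining phases in $e_a$ and $f_a$. Then
\begin{equation}
Z=\sqrt A\;x(A^{-1},0),\quad W=e^{-i\vartheta}\sqrt A\;x(-A^{-1},0).\label{slice}
\end{equation}
We call $\fr=(e_a,f_a,j_a)$, subject to $\cE_{kk}=0$, an eigenframe. Since the singular values of $M$ are distinct and nonzero, \eqref{slice} is transversal to the gauge orbits. Open sets and null sets of triples $(\fr,A,\vartheta)$ therefore correspond to open sets and null sets of $\cP$.

\subsection{Dimension of the exceptional sets}\label{sec:dim}

The sets considered here are semialgebraic. Their dimensions can thus be computed by adding those of base and fibres, and subsets of lower dimension have measure zero \cite{BCR}.

Let $\cD\subset\cP$ be the set where some node is degenerate. For given areas $A_k$, the closure condition is regular except at collinear normals. Its solutions have dimension at most $2N-3$, and the coplanar ones at most $(N-2)+2=N$, where we have added the choice of the plane. Including the $N$ areas and the $2N$ phases of the spinors, we get
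\begin{equation}
\dim\cD\leq6N-3.\label{dimD}
\end{equation}

The shapes with $\epsilon=0$ represent the limit of infinite area and need a separate count. For them we set $Y:=2\partial_\epsilon x|_{\epsilon=0}$, that is, $Y_a=j_a(e_a-e^{i\psi_a}f_a)/\sqrt2$. Then $\cE=xY^\dagger+Yx^\dagger$, and $(x,Y)$ belongs to the set $\cT$ of pairs of $N\times2$ matrices with
\begin{equation}
x^\dagger x=\openone,\qquad x^\dagger Y=0,\qquad \Re(xY^\dagger)_{kk}=0.\label{T}
\end{equation}
Taking $\psi=0$ identifies the eigenframes with the points of $\cT$ where $Y^\dagger Y=\diag(j_0^2,j_1^2)$ and $j_0>j_1>0$. The group $\U(2)$ acts freely on $\cT$ by $(x,Y)\to(xh,Yh)$ and preserves $\cE$.

Suppose that $x$ has $N'$ nonzero rows and non-collinear normals. The last conditions in \eqref{T} then have rank $N'-1$ on the $(4N-8)$-dimensional space of matrices $Y$ with $x^\dagger Y=0$. Indeed, their combination with real coefficients $w_k$ vanishes identically if and only if $\diag(w)\,x=x\Lambda$ for some Hermitian $\Lambda$. The nonzero rows of $x$ are then eigenvectors of $\Lambda$. As the normals are not collinear, $\Lambda$ is a multiple of the identity, and $w_k$ is constant on those rows.

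Now let $\cD_\infty\subset\cT$ be the subset where $x$ is degenerate. The matrices $x$ with $N'$ nonzero rows and coplanar normals have dimension $3N'-1$. The non-collinear ones thus contribute at most $(3N'-1)+(4N-8)-(N'-1)\leq6N-8$. The collinear ones have dimension $2N'$ and contribute at most $2N+(4N-8)$. Therefore
\begin{equation}
\dim\cD_\infty\leq6N-8.\label{dimDinf}
\end{equation}

Finally, we check that each of the conditions
\begin{equation}
A=j_0,\qquad j_1=0,\qquad j_1=rj_0\quad(0<r\leq1\text{ fixed})\label{nongeneric}
\end{equation}
defines a set of lower dimension in $\cP$. Outside a set of lower dimension no two normals at a node are parallel or antiparallel, so that $E_{kl}^\nu$ and $F_{kl}^\nu$ are nonzero for $k\neq l$. Let us multiply each $z_k^\beta$ by a phase $t_k$, which preserves $\cP$. It suffices to show that each condition implies the vanishing of a nonzero Laurent polynomial in the $t_k$.

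The first condition is $\det M=\sum_{k<l}t_kt_lF_{kl}^\alpha F_{kl}^\beta=0$. The second implies that the first four rows of the matrix $(Z,W)$ have zero determinant, and this determinant contains the term $(t_3t_4)^{-1}F_{12}^\alpha\bar F_{34}^\beta$. With $S:=\Tr M^\dagger M=\sum_{k,l}t_k^{-1}t_lE_{kl}^\alpha E_{kl}^\beta$, the third implies
\[
r^2(2A^2-S)^2=(1+r^2)^2\left(A^4-A^2S+|\det M|^2\right),
\]
where $t_1^2t_2^{-2}$ appears only on the left, with coefficient $r^2(E_{21}^\alpha E_{21}^\beta)^2$. In particular, almost all configurations have $A>j_0>j_1>0$ and an irrational ratio $j_1/j_0$.

\section{Bounds for the volume}\label{sec:bounds}

We now obtain the evolution of $A$ and $\psi$, which by \eqref{normalform} determines both polyhedra, and use it to prove \eqref{main} for $N\geq N_\star$.

\subsection{Equations of motion}\label{sec:eom}

We absorb the lapse in the time parameter $\tau$. By the Cauchy--Binet formula, the Hamiltonian of \cite{bounds} is
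\begin{align}
H&=\sum_{k,l}\left[\lambda E_{kl}^\alpha E_{kl}^\beta+\Re\big(\gamma F_{kl}^\alpha F_{kl}^\beta\big)\right]\nonumber\\
&=\lambda\Tr M^\dagger M+2\Re(\gamma\det M),\label{H}
\end{align}
with $\lambda\in\mathbb R$ and $\gamma\in\mathbb C$. In terms of $K:=\lambda M+\bar\gamma\cof\bar M$, where $\cof$ is the cofactor matrix, the equations of motion on $\cP$ are
\begin{equation}
\dot Z=-iWK,\qquad\dot W=iZK^\dagger,\qquad\dot M=-2iAK.\label{eom}
\end{equation}
The first two are linear in the spinors of each link, so no $A_k$ reaches zero. The solution exists as long as $A$ stays finite.

If $M$ is diagonal then so is $K$, with entries $K_0=\lambda m_0+\bar\gamma\bar m_1$ and $K_1=\lambda m_1+\bar\gamma\bar m_0$, and $M$ remains diagonal. We then have $\dot Z_a=-iK_aW_a$ and $\dot W_a=i\bar K_aZ_a$. It follows that each $\cE_a$ is conserved, so $e_a$, $f_a$ and $j_a$ can be taken constant, and that $\dot A=-2\Im(\gamma m_0m_1)$.

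Let us introduce $u:=A^2-j_0^2=|m_0|^2$, $\delta:=j_0^2-j_1^2$, and the constants of motion
\begin{align}
c_0&:=2\Re(K_0\bar m_0)=H-\lambda\delta,\\
c_1&:=2\Re(K_1\bar m_1)=H+\lambda\delta.
\end{align}
Since $|m_0m_1|^2=u(u+\delta)$ and $2\Re(\gamma m_0m_1)=c_0-2\lambda u$, squaring $\dot A$ and differentiating it with \eqref{eom} give, respectively,
\begin{gather}
\dot A^2=P(u),\qquad\ddot A=AP'(u),\label{Aeq}\\
P(u):=4|\gamma|^2u(u+\delta)-(c_0-2\lambda u)^2.\nonumber
\end{gather}
This is the evolution of the area found in \cite{global}.

The shapes require in addition the angles $\psi_a$. In the notation of section \ref{sec:normal} we have $\dot p=-iK_ap'$ and $\dot q=-iK_aq'$, while $p'/p=\bar m_a/(A+j_a)$ and $q'/q=\bar m_a/(A-j_a)$. Therefore
\begin{equation}
\dot\psi_a=\Im\left(\frac{\dot q}{q}-\frac{\dot p}{p}\right)=-\frac{j_ac_a}{A^2-j_a^2}.\label{psieq}
\end{equation}

We call the initial data regular if $A>j_0>j_1>0$ and $c_0\neq0$. In that case $P(0)<0$, so $A>j_0$ at all times and \eqref{psieq} is never singular. Almost all data are regular. Indeed, by \eqref{nongeneric} only $c_0\neq0$ remains to be checked. For $\gamma=0$ we have $c_0=2\lambda u$. For $\gamma\neq0$ and $\det M\neq0$, the function $c_0$ has finitely many zeros on each circle $W\to e^{i\theta}W$, since $\det M\to e^{-2i\theta}\det M$ while $S$ and $\delta$ are unchanged.

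To deal with the Hamiltonian constraint when $0<|\lambda|<|\gamma|$, we discard the static solutions $M=0$ and let $\cP_0\subset\cP$ be the set where $H=0$ and $M\neq0$. It has dimension $7N-7$. On it $\det M\neq0$, so each of the circles above meets $\cP_0$ in finitely many points. Consequently, a set made of such circles loses at least one dimension when intersected with $\cP_0$. This applies to $\cD$ and to the sets \eqref{nongeneric}. Since $c_0=-\lambda\delta$ on $\cP_0$, almost all data in $\cP_0$ are regular too.

\subsection{A bound independent of the Hamiltonian}\label{sec:kappa}

For a regular charge, let us define
\begin{equation}
\kappa(\cE):=\min_{|\epsilon|\leq1/j_0,\;\psi}B\big(x(\epsilon,\psi)\big).
\end{equation}
Since $\cE$ is conserved, \eqref{VB} and \eqref{normalform} yield
\begin{equation}
V^\nu(\tau)\geq\frac{\kappa(\cE)}{3\sqrt\pi}\,A(\tau)^{3/2}\geq\frac{\kappa(\cE)}{3\sqrt\pi}\,j_0^{3/2}\label{kappabound}
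\end{equation}
for both nodes and at all times. Observe that $\kappa$ is the infimum of $B/A$ over all the polyhedra compatible with $\cE$. By the upper bound in \eqref{VB}, the charge alone enforces an inequality $V\geq CA^{3/2}$ with $C>0$ exactly when $\kappa>0$.

This is the generic situation for $N\geq7$. Indeed, if $\kappa=0$, then by compactness some $x(\epsilon,\psi)$ is degenerate. The charge then belongs to $\cE(\cD)$ if $\epsilon\neq0$, and to $\cE(\cD_\infty)$ if $\epsilon=0$. The charge is constant on the orbits of the free actions of $\U(2)\times\U(2)$ on $\cD$ and of $\U(2)$ on $\cD_\infty$. Hence \eqref{dimD} and \eqref{dimDinf} give
\begin{equation}
\dim\cE(\cD)\leq6N-11,\quad\dim\cE(\cD_\infty)\leq6N-12.\label{dimE}
\end{equation}
The configurations with a given regular charge depend on the eleven parameters in \eqref{normalform}. Those with $\kappa=0$ therefore form a set of dimension at most $6N$, which is less than $7N-6$ precisely when $N\geq7$.

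As a result, for $N\geq7$ the bound \eqref{main} holds for almost all data with $C=\kappa/(3\sqrt\pi)$. We have only used the conservation of $\cE$. The same constant is thus valid for any $\U(N)$-invariant Hamiltonian, including those with matter terms considered in \cite{Cendal,global}.

If $\gamma=0$ the total area is conserved as well, and it is enough to minimize over $\psi$ at $\epsilon=\pm1/A$. The pairs $(\cE,A)$ coming from $\cD$ form a set of dimension at most $6N-11$, and each regular one leaves ten free parameters in \eqref{normalform}. The minimum is therefore positive outside a set of dimension at most $6N-1$. This proves \eqref{main} for almost all data when $\gamma=0$ and $N\geq6$.

For larger graphs $\kappa$ can also be estimated by linear algebra. Let $y_k:=(e_{0k},f_{0k},e_{1k},f_{1k})^T$ and $\eta:=\diag(j_0,-j_0,j_1,-j_1)$, so that the matching constraints read $y_k^\dagger\eta y_k=0$. Let $g$ be the lowest eigenvalue, with respect to $\Tr Q^2$, of the quadratic form
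\[
Q\mapsto\sum_k\frac{(y_k^\dagger Qy_k)^2}{|y_k|^2}
\]
on the 14-dimensional space of Hermitian $4\times4$ matrices with $\Tr Q=\Tr Q\eta=0$. By \eqref{family}, $2\hat n\cdot\vec X_k=y_k^\dagger Qy_k$ for a Hermitian $Q$ with eigenvalues $1,-1,0,0$ and $\Tr Q\eta=n_3\epsilon\delta$. Its part orthogonal to $\eta$ has squared norm at least $2-\epsilon^2\delta^2/\Tr\eta^2\geq3/2$. Using $|y_k^\dagger Qy_k|\leq|y_k|^2$ we find $\kappa\geq3g/8$, and so
\begin{equation}
V^\nu(\tau)\geq\frac{g}{8\sqrt\pi}\,A(\tau)^{3/2}.
\end{equation}
This explicit version is informative only when $g>0$, which requires $N\geq15$.

\subsection{Divergent regime}\label{sec:divergent}

For $|\gamma|\geq|\lambda|$ five links suffice, because the angles $\psi_a$ converge and the shapes only trace a compact curve. We show that this curve, with its endpoints, almost never contains a degenerate shape.

Let us start with finite times, where the couplings play no role. The data whose trajectory meets $\cD$ form the image under the flow of an open subset of $\cD\times\mathbb R$. By \eqref{dimD} this image has dimension at most $6N-2$, so it is null if $N\geq5$. Within $\cP_0$ the dimension is at most $6N-3$, to be compared with $7N-7$, and the conclusion is the same.

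Now take regular data with $|\gamma|\geq|\lambda|$. The polynomial $P$ is convex, negative at $u=0$ and non-negative at the initial point. It thus has a unique positive root $u_b$, and $P'\geq P'(u_b)>0$ for $u\geq u_b$. By \eqref{Aeq} the area has a single minimum, at some time $\tau_b$, and diverges at both ends $\tau_\pm$ of the interval of existence, which may be infinite.

Integrating \eqref{psieq} with the substitution $u=u_b+v^2$, we find that $\psi_a$ has finite limits at $\tau_\pm$,
\begin{equation}
\psi_a^\pm=\psi_a(\tau_b)\mp\int_0^\infty\frac{j_ac_a\,dv}{A\,(A^2-j_a^2)\sqrt{R(v)}},\label{psipm}
\end{equation}
where $A^2=j_0^2+u_b+v^2$ and $R(v)=P'(u_b)+4(|\gamma|^2-\lambda^2)v^2$. The integrand and its derivatives with respect to the parameters decay at least as $v^{-3}$. Also, $\tau_b$ depends smoothly on the data because $\ddot A(\tau_b)>0$. Hence, in the coordinates \eqref{slice}, the limits $\psi^\pm$ are smooth functions of $j_0$, $j_1$ and the initial values of $A$ and $\vartheta$ only. Up to a rotation and a reflection, both polyhedra approach the same shape $x(0,\psi^\pm)$.

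It remains to see that these two limit shapes are almost never degenerate. The eigenframes for which $x(0,0)$ is degenerate form a set of dimension at most $6N-10$. Indeed, the action of $\U(2)$ on them adds two dimensions, by making $Y^\dagger Y$ non-diagonal, and keeps them inside $\cD_\infty$. Any regular datum with a degenerate limit is obtained from one of these eigenframes by choosing $A$ and $\vartheta$, replacing $f_a$ by $e^{-i\psi_a^\pm}f_a$, and applying a gauge transformation. These operations are smooth, so such data form a set of dimension at most $(6N-10)+2+6=6N-2$. Within $\cP_0$ the angle $\vartheta$ is fixed up to finitely many choices, and the dimension is at most $6N-3$. In both cases the set is null for $N\geq5$.

To sum up, for $N\geq5$ and almost all data, in $\cP$ or in $\cP_0$, the ratio $B/A$ of each node extends to a continuous and positive function on the compact interval $[\tau_-,\tau_+]$. It therefore has a positive minimum, and \eqref{main} follows from \eqref{VB}. Each volume comes from infinity, stays above a positive value, and grows again without bound.

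\section{Collapse below the thresholds}\label{sec:collapse}

The dimension counts of the previous section give sufficient conditions. We now show that none of the values in \eqref{Nstar} can be lowered. The examples are built around a node whose normals form a regular planar polygon. We write $\phi_k=2\pi k/N$, and denote by $\chi_n\in\mathbb C^N$ the unit vector with components $e^{in\phi_k}/\sqrt N$.

\subsection{Collapse at finite time with four links}\label{sec:four}

For $N=4$ a node is degenerate exactly when
\begin{equation}
\omega:=\vec X_1\cdot(\vec X_2\times\vec X_3)=\tfrac12\Im(E_{12}E_{23}E_{31})\label{triple}
\end{equation}
vanishes. Consider
\begin{equation}
Z=(\chi_0,\chi_1),\qquad W=(\bar m\chi_0+s\chi_2,\;\bar m\chi_1-s\chi_3),
\end{equation}
where $m$ and $s$ are nonzero complex numbers with $|m|^2+|s|^2=1$. These matrices solve \eqref{constraints} with $A=1$ and $A_k=1/4$. They have $M=m\openone$, and hence $K_0=K_1=\lambda m+\bar\gamma\bar m$.

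The normals at $\alpha$ are $\frac14(\cos\phi_k,\sin\phi_k,0)$, so this is a smooth point of $\cP$ with $\omega^\alpha=0$. From \eqref{eom} we obtain $\dot\zeta_k^\alpha=\frac12(-1)^k\Im(K_0s)$, and thus
\begin{equation}
\dot\omega^\alpha=\tfrac1{16}\big(\dot\zeta_1^\alpha+\dot\zeta_3^\alpha\big)=-\tfrac1{16}\Im(K_0s).
\end{equation}
For any $(\lambda,\gamma)\neq(0,0)$ we can choose the phase of $m$ so that $K_0\neq0$, and then the phase of $s$ so that $\dot\omega^\alpha\neq0$. Then $\omega^\alpha$ changes sign along this trajectory and along all nearby ones. The volume therefore vanishes at a finite time for an open set of initial data.

If $|\lambda|<|\gamma|$, we can choose the phase of $m$ so that $H=2\lambda|m|^2+2\Re(\gamma m^2)=0$. Then $K_0\neq0$ automatically, and $H=0$ is a smooth hypersurface near this point because $\Im(\gamma m^2)\neq0$. The same conclusion thus holds within $\cP_0$.

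\subsection{Drift of the shapes in the oscillatory regime}\label{sec:drift}

For the rest of this section let $|\gamma|<|\lambda|$. Since
\begin{equation}
|H|\geq(|\lambda|-|\gamma|)S\geq2(|\lambda|-|\gamma|)(A^2-j_0^2),\label{Hlower}
\end{equation}
the area is bounded. We are going to show that there is a number $\rho>0$, depending only on the couplings, such that almost all data with $j_0<\rho A(0)$ have the following filling property. \emph{If the area takes a value $A'$, then the values of $\psi$ at the times with $A=A'$ are dense in the torus, even if only arbitrarily late times are considered.}

By section \ref{sec:dim} we may assume that $j_1/j_0$ is irrational. If $\gamma=0$, the area is constant and \eqref{psieq} reduces to $\dot\psi_a=-2\lambda j_a$, so the property holds.

Let $\gamma\neq0$, and note that $H$ has the sign of $\lambda$. At $j_0=j_1=0$ the polynomial $P$ has the simple positive roots $u_\pm=|H|/(2|\lambda|\mp2|\gamma|)$. They persist, analytically, for small values of $\tilde\jmath_a:=j_a/\sqrt{|H|}$, and the area oscillates periodically between them. Parametrizing $u=\frac12(u_++u_-)+\frac12(u_+-u_-)\cos\theta$, the increment of $\psi_a$ over one period is
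\begin{equation}
\Delta_a=-\frac{j_ac_a}{4\sqrt{\lambda^2-|\gamma|^2}}\int_0^{2\pi}\frac{d\theta}{A\,(A^2-j_a^2)}.
\end{equation}
By scaling, $\Delta_a$ depends only on $\tilde\jmath_0$ and $\tilde\jmath_1$. It is analytic in a disc around the origin, where
\begin{equation}
\Delta_a=I\,\tilde\jmath_a+O(|\tilde\jmath|^3)
\end{equation}
with the same constant $I\neq0$ for both values of $a$. By \eqref{Hlower} we can choose $\rho$ so that $j_0<\rho A(0)$ places the data in this disc.

Now fix the eigenframe and a pair of integers $(n_0,n_1)\neq(0,0)$. The combination $n_0\Delta_0+n_1\Delta_1$ is analytic in $|H|^{-1/2}$, and its derivative at zero is $I(n_0j_0+n_1j_1)\neq0$. It thus belongs to $2\pi\mathbb Z$ only for countably many values of $H$. For given $\fr$ and $A$, each of these values is attained at finitely many $\vartheta$. By Fubini's theorem, $\Delta_0$, $\Delta_1$ and $2\pi$ are rationally independent for almost all data, and Kronecker's theorem gives the filling property.

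This has a strong consequence for $N=4$. The columns of $x(\epsilon,\psi)$ are orthogonal to those of $x(-\epsilon,\psi')$, where $\psi'=\psi+(\pi,\pi)$. In $\mathbb C^4$ the corresponding projectors $xx^\dagger$ therefore add up to the identity. Their off-diagonal entries $E_{kl}$ are opposite, and so are their triple products \eqref{triple}.

Take a homogeneous configuration with non-degenerate tetrahedra. In a small neighbourhood of it, $j_0/A$ is as small as we wish, while the triple product of the initial shape $x(A^{-1},\psi)$ stays away from zero. The shape $x(A^{-1},\psi')$ differs from $x(-A^{-1},\psi')$ by $O(j_0/A)$, so its triple product has the opposite sign. By the filling property, almost every trajectory starting in this neighbourhood approaches both $x(A^{-1},\psi)$ and $x(A^{-1},\psi')$ at arbitrarily late times. Hence, \emph{for $N=4$ and $|\gamma|<|\lambda|$, almost every sufficiently small perturbation of a non-degenerate homogeneous solution reaches zero volume infinitely many times.}

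\subsection{Five and six links}

For $N=5,6$ the volume is almost surely positive at every finite time (section \ref{sec:divergent}). To show that its infimum can nevertheless vanish, we exhibit a family \eqref{family} that crosses the degenerate shapes transversally. Let
\begin{gather}
x=(\chi_0,\chi_1),\qquad Y_{k0}=\frac{e^{2i\phi_k}}{\sqrt N},\nonumber\\
Y_{k1}=\left(-\cos2\phi_k+\frac i2\cos3\phi_k\right)\frac{e^{i\phi_k}}{\sqrt N}.
\end{gather}
The column $Y_0$ is the Fourier mode $2$, and $Y_1$ contains only the modes $-2,-1,3,4$. For $N=5,6$ none of these is congruent to $0$, $1$ or $2$, so $x^\dagger Y=0$ and $Y_0^\dagger Y_1=0$. Moreover, $N\Re(xY^\dagger)_{kk}=\cos2\phi_k-\cos2\phi_k=0$. Thus $(x,Y)$ defines an eigenframe $\fr_*$, with $j_0=1$, and with $j_1^2=5/8$ for $N=5$ and $j_1^2=3/4$ for $N=6$.

By the rank computation of section \ref{sec:dim}, $\cT$ is smooth near this point, with dimension $(4N-4)+(3N-7)$. The two conditions that make $Y^\dagger Y$ diagonal are transversal to the action of $\U(2)$, because $j_0\neq j_1$. The eigenframes near $\fr_*$ therefore form a manifold of dimension $7N-13$.

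The normals of $x$ are $(\cos\phi_k,\sin\phi_k,0)/N$. For any nearby shape there are unique numbers $\mu_1,\mu_2$ such that
\[
G_k:=\zeta_k-\mu_1X_k^1-\mu_2X_k^2
\]
has no first Fourier harmonic, and by closure it has no constant term either. This defines a smooth map $G$ into the $(N-3)$-dimensional space of higher harmonics, which vanishes exactly at degenerate shapes. At $x$, its differential is the higher harmonic part of $d\zeta_k$. At $\epsilon=0$ we have $\partial_\epsilon x_a=Y_a/2$ and $\partial_{\psi_a}x_a=\frac i2(x_a-Y_a/j_a)$. Using $\zeta_k=\frac12(|x_{k0}|^2-|x_{k1}|^2)$, we obtain
\begin{gather}
\partial_\epsilon G_k=\frac{\cos2\phi_k}{N},\qquad
\partial_{\psi_0}G_k=\frac{\sin2\phi_k}{2N},\nonumber\\
\partial_{\psi_1}G_k=-\frac{\cos3\phi_k}{4Nj_1}.\label{dG}
\end{gather}

For $N=5$ we have $\cos3\phi_k=\cos2\phi_k$, so the last two vectors span the higher harmonics. By the implicit function theorem, for every $\fr$ near $\fr_*$ and every small $\epsilon$ there is some $\psi$ that makes $x(\epsilon,\psi)$ degenerate. Consider the open set of data $(\fr,A,\vartheta)$ with $\fr$ near $\fr_*$ and $A$ large. By the filling property, almost all of them have $\liminf_{\tau\to\infty}B^\alpha=0$. Since the area is bounded, \eqref{VB} gives $\liminf_{\tau\to\infty}V^\alpha=0$. This includes the case $\gamma=0$.

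For $N=6$ the three vectors \eqref{dG} form a basis of the higher harmonics. Every $\fr$ near $\fr_*$ then has a degenerate shape at some $(\epsilon(\fr),\psi(\fr))$, which depends continuously on $\fr$ and satisfies $\epsilon(\fr_*)=0$. The eigenframes with $\epsilon(\fr)=0$ have their charge in $\cE(\cD_\infty)$. By \eqref{dimE}, and adding the four phases of $e_a$ and $f_a$, they form a set of dimension at most $28$ in a manifold of dimension $29$. We can therefore pick $\fr'$ near $\fr_*$ with $\epsilon(\fr')$ nonzero and as small as we wish.

Set $A'=1/|\epsilon(\fr')|$ and, assuming $\gamma\neq0$, choose $\vartheta'$ so that $\dot A\neq0$. For all data $(\fr,A,\vartheta)$ close to $(\fr',A',\vartheta')$, the area passes through the value $1/|\epsilon(\fr)|$. By the filling property, almost all of them have $\liminf_{\tau\to\infty}V^\nu=0$, with $\nu=\alpha$ if $\epsilon(\fr')>0$ and $\nu=\beta$ otherwise. Together with section \ref{sec:four}, this covers all the cases with $4\leq N<N_\star$.

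\section{Conclusions}

We have extended the area bounds of \cite{bounds,global} to the exact volumes of the two polyhedra, and determined for all couplings the number of links needed for this extension to hold generically. The thresholds have a simple origin. Coplanarity of the normals imposes $N-3$ conditions. The closure of the set of shapes visited by a trajectory has dimension at most one in the divergent regime, two when $\gamma=0$, and three in the remaining oscillatory cases. The volume is generically protected when $N-3$ exceeds this number.

The results single out the model with four links, on which the anisotropic reductions of \cite{anisotropic} are based. Its area gap does not prevent the volume from vanishing, and in the oscillatory regime almost every small departure from homogeneity eventually produces such a collapse. With seven or more links, in contrast, generic $\U(N)$ charges enforce a minimal volume for every Hamiltonian that conserves them.

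Our analysis is classical, and the constant in \eqref{main} depends on the initial data. The statements hold almost everywhere, so symmetry-reduced sectors, which have measure zero, must be examined separately. It remains open whether the quantum charges constrain the volume operator in a similar way, and whether there are analogous thresholds for larger graphs, such as those built from the blocks of \cite{blocks}.

\begin{thebibliography}{99}

\bibitem{twisted} L.~Freidel and S.~Speziale, Twisted geometries: A geometric parametrisation of SU(2) phase space, Phys. Rev. D \textbf{82}, 084040 (2010).

\bibitem{polyhedra} E.~Bianchi, P.~Don\`a, and S.~Speziale, Polyhedra in loop quantum gravity, Phys. Rev. D \textbf{83}, 044035 (2011).

\bibitem{RV} C.~Rovelli and F.~Vidotto, Stepping out of homogeneity in loop quantum cosmology, Class. Quantum Grav. \textbf{25}, 225024 (2008).

\bibitem{BDGL} E.~F.~Borja, J.~D\'iaz-Polo, I.~Garay, and E.~R.~Livine, Dynamics for a 2-vertex quantum gravity model, Class. Quantum Grav. \textbf{27}, 235010 (2010).

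\bibitem{return} E.~F.~Borja, L.~Freidel, I.~Garay, and E.~R.~Livine, U(N) tools for loop quantum gravity: The return of the spinor, Class. Quantum Grav. \textbf{28}, 055005 (2011).

\bibitem{Cendal} \'A.~Cendal, I.~Garay, and L.~J.~Garay, From loop quantum gravity to cosmology: The two-vertex model, Phys. Rev. D \textbf{109}, 126011 (2024).

\bibitem{homothetic} I.~Garay, S.~Rodr\'iguez-Gonz\'alez, and R.~Vera, Homothetic expansion of polyhedra in the two-vertex model: emergence of FLRW, Class. Quantum Grav. \textbf{43}, 035017 (2026).

\bibitem{bounds} I.~Garay, S.~Rodr\'iguez-Gonz\'alez, and R.~Vera, Area bounds and gauge fixing: alternative canonical variables for loop gravity, Phys. Rev. D \textbf{114}, 026018 (2026), arXiv:2604.06572.

\bibitem{global} I.~Garay, L.~J.~Garay, D.~H.~Gugliotta, S.~Rodr\'iguez-Gonz\'alez, and R.~Vera, Global variables and dynamics of emergent cosmology in loop gravity, arXiv:2609.31123.

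\bibitem{Aranguren} E.~Aranguren, I.~Garay, and E.~R.~Livine, Classical dynamics for loop gravity: The two-vertex model, Phys. Rev. D \textbf{105}, 126024 (2022).

\bibitem{anisotropic} I.~Garay, L.~J.~Garay, and D.~H.~Gugliotta, Two-vertex model of loop quantum gravity: Anisotropic reduced sectors, Phys. Rev. D \textbf{111}, 086009 (2025).

\bibitem{HK} J.-C.~Hausmann and A.~Knutson, Polygon spaces and Grassmannians, Enseign. Math. \textbf{43}, 173 (1997).

\bibitem{FL} L.~Freidel and E.~R.~Livine, The fine structure of SU(2) intertwiners from U(N) representations, J. Math. Phys. \textbf{51}, 082502 (2010).

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. (Cambridge University Press, Cambridge, 2014).

\bibitem{Davis} C.~Davis, Separation of two linear subspaces, Acta Sci. Math. (Szeged) \textbf{19}, 172 (1958).

\bibitem{Halmos} P.~R.~Halmos, Two subspaces, Trans. Amer. Math. Soc. \textbf{144}, 381 (1969).

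\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real Algebraic Geometry} (Springer, Berlin, 1998).

\bibitem{blocks} M.~Assanioussi and E.~R.~Livine, Elementary blocks of Loop Quantum Gravity, arXiv:2601.21644.

\end{thebibliography}

\end{document}
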